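# Exact sampling and holding limits for output-feedback stabilization of Lipschitz systems with delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karafyllis and Krstic proved that globally Lipschitz strict-feedback systems with arbitrarily long input and output delays can be stabilized by sampled-data output feedback, provided that the sampling and holding periods are sufficiently small. We characterize exactly how long these periods can be when the nonlinearity may depend on time. There are two thresholds, both independent of the delays. Below them, every plant in the class can be made input-to-state stable with any prescribed exponential rate, robustly to small unknown variations of both delays. At or above either threshold, some plant cannot be stabilized by any controller. We bound the thresholds explicitly in every dimension and compute them for three families, including all planar classes.

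## 1. The problem and previous results

Consider

$$\dot x(t)=Sx(t)+f(t,x(t))+b\,u(t-\tau(t))+d(t),\qquad y_i=x_1(t_i-r_i)+\xi(t_i). \tag{1}$$

Here $x\in\mathbb R^n$, $Sx=(x_2,\dots,x_n,0)^\top$, $b=(0,\dots,0,1)^\top$, and $f_i$ depends only on $(t,x_1,\dots,x_i)$. The disturbances $d,\xi$ are measurable and locally bounded. Bounded disturbance coefficients, as in [1], are absorbed into $d$. The initial data are a continuous history of $x$ and a bounded Borel history $u_0$ of $u$.

A *$T$-schedule* is an increasing unbounded sequence that starts at $0$ and has gaps at most $T$. The sample $y_i$ arrives at time $t_i$, where $(t_i)$ is a $T_1$-schedule not known in advance. The input must be constant on each interval $[s_j,s_{j+1})$ of a known $T_2$-schedule. The controller knows $f$ and nominal delays $\tau,r\ge0$. The actual delays $\tau(t)\ge0$ (measurable) and $r_i\ge0$ may differ from these.

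**The theorem being improved.** In [1, Theorem 2.2], $f$ is time-invariant with $f(0)=0$, each $f_i$ is $L$-Lipschitz, the delays are exact with $r+\tau>0$, and $s_j=jT_2$. That theorem gives exponential input-to-state stability (ISS), at some positive rate, if

$$4|Q\kappa|\Big(L+\max\{1,2|Q|L\sqrt n/q\}\Big)\,T_1\sqrt{|Q|/\lambda_{\min}(Q)}<q, \tag{2}$$

$$\Big((nL+1+|k|)\sqrt{b^\top Pb/(2\lambda_{\min}(P))}+\mu\Big)|k|\,T_2<\mu. \tag{3}$$

Here $P,Q$ are positive definite, $q,\mu>0$, and $Q(S+\kappa c^\top)+(S+\kappa c^\top)^\top Q\le-2qI$ with $c=(1,0,\dots,0)^\top$. The triple $(P,k,\mu)$ satisfies an ISS Lyapunov inequality, which for $d=0$ reads

$$x^\top P\big((S+bk^\top)x+f(x)\big)\le-2\mu\, x^\top Px. \tag{4}$$

**Other work.**

- The observer–predictor scheme is developed further in [2,3], and ISS under fast sampling for Lipschitz retarded systems is proved in [6].
- Battilotti [5] treats time-varying delays and more general nonlinearities, and obtains sampled-data controllers by discretization.
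- Yu and Lin [7] allow state delays, with continuous measurement and actuation. Bhan et al. [8] obtain semiglobal practical stability from full-state samples.
- In [4, Theorem 2.3] the period need not be small, and deadbeat control is possible. However, observability and stabilizability of the sampled plant are hypotheses there.
- Sufficient conditions for sampled observation of Lipschitz systems are given in [9,10].

To my knowledge, none of these works determines the admissible periods for the nonlinear class (1). For linear time-invariant plants with periodic sampling, this role is played by the classical criterion of Kalman, Ho and Narendra [11].

## 2. Results

Fix seminorms $N_i$ on $\mathbb R^i$, $1\le i\le n$, that are invariant under sign changes of the coordinates. Let $\mathcal P$ be the class of all $f$, measurable in $t\in\mathbb R$, with $f(t,0)=0$ and

$$|f_i(t,x)-f_i(t,z)|\le N_i(x_1-z_1,\dots,x_i-z_i).$$

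The plants of [1] are the time-invariant members of the class with $N_i=L|\cdot|$.

Let $\mathcal F$ be the set of matrices $F$ such that $x\mapsto Fx$ belongs to $\mathcal P$. It is a compact convex set of lower triangular matrices. For $j\le i$, let $L_{ij}$ be the value of $N_i$ at the $j$th unit vector, and put $\Lambda=1+(\sum L_{ij}^2)^{1/2}$. Then $|F_{ij}|\le L_{ij}$ on $\mathcal F$, and $x\mapsto Sx+f(t,x)$ is $\Lambda$-Lipschitz.

For measurable $F:\mathbb R\to\mathcal F$, we consider two types of pairs $(w,g)$ of functions on $\mathbb R$:

- an *observation pair* satisfies $\dot w=(S+F(t))w$ and $g=w_1$;
- a *control pair* satisfies $\dot w=-(S+F(t))^\top w$ and $\dot g=w_n$.

A subset of an interval $W$ is *$T$-dense in $W$* if it meets every closed subinterval of length $T$. Define

$$h_o=\inf\{T>0:\text{ some observation pair with }w\ne0\text{ has }g^{-1}(0)\ T\text{-dense in }\mathbb R\}.$$

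Define $h_c$ in the same way with control pairs. We set $\inf\emptyset=\infty$.

**Theorem 1 (the exact region).** *Let $r,\tau\ge0$ and $0<T_1,T_2<\infty$.*

**(a)** *Suppose that $T_1<h_o$ and $T_2<h_c$. For every $\sigma>0$ there are $C,\delta>0$ with the following property. Every $f\in\mathcal P$ admits a causal output feedback such that, for all $t\ge0$,*

$$|x(t)|+|u(t)|\le Ce^{-\sigma t}\big(|x(0)|+\|u_0\|_\infty\big)+C\sup_{0\le s\le t}e^{-\sigma(t-s)}\big(|d(s)|+|\xi(s)|\big). \tag{5}$$

*This holds for all schedules, initial data and disturbances, and all delays with $|\tau(t)-\tau|\le\delta$ and $|r_i-r|\le\delta$. The feedback does not use the exact flow. It computes a bounded number of Picard iterates per unit time.*

**(b)** *Under the same conditions on $T_1,T_2$, suppose that the delays are exact. If the feedback may use the exact flow and exact minimization, there are $C,\Delta$ and a feedback that achieves*

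$$|x(t)|+|u(t)|\le C\sup_{t-2\Delta\le s\le t}\big(|d(s)|+|\xi(s)|\big)\qquad(t\ge2\Delta).$$

*In particular, undisturbed solutions vanish after a fixed time.*

**(c)** *If $T_1\ge h_o$, there are a linear plant in $\mathcal P$ and a $T_1$-schedule for which no output feedback makes all solutions converge to zero, even without a hold. If $T_2\ge h_c$, there are a linear plant in $\mathcal P$, a $T_2$-schedule and initial data for which no held input gives $x(t)\to0$. Both statements hold with exact delays and no disturbances.*

Estimate (5) implies the same estimate for the histories of $x$ and $u$, as used in [1], after enlarging $C$ and adding the initial histories on the right.

To estimate the thresholds, put $\mathbf L=(L_{ij})$ and $\mathbf L^*=(L_{n+1-j,\,n+1-i})$. For $\theta>0$ define

$$\ell_i=\sum_{j\le i}L_{ij}\theta^{j-i},\qquad \Omega(\mathbf L,\theta)=\max\Big\{\theta+\Big(\sum_{i<n}\ell_i^2\Big)^{1/2},\ \Big(\sum_{i\le n}\ell_i^2\Big)^{1/2}\Big\}.$$

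Let $\gamma_n=1$ for even $n$, and $\gamma_n=\cos\frac{\pi}{2n}$ for odd $n\ge3$.

**Theorem 2 (the thresholds).** *Below, $h$ denotes either $h_o$ or $h_c$, and $L>0$.*

**(i)** *For every $\theta>0$, we have $h_o\ge\pi/\Omega(\mathbf L,\theta)$ and $h_c\ge\pi/\Omega(\mathbf L^*,\theta)$.*

**(ii)** *For the class $N_i=L|\cdot|$ of [1], with $n\ge2$,*

$$\max\Big\{\frac{\pi}{(1+n^{1/4}L^{1/2})^2},\ \pi L^{-1/n}-2\pi\Big\}\le h\le\frac{\pi L^{-1/n}}{\gamma_n}.$$

**(iii)** *For the class $x_1^{(n)}=f_n(t,x_1)+u$ with $f_n$ $L$-Lipschitz and $n\ge2$, we have $\pi L^{-1/n}\le h\le\pi L^{-1/n}/\gamma_n$. Thus $h_o=h_c=\pi L^{-1/n}$ for even $n$.*

*In both (ii) and (iii), for every $T\ge\pi L^{-1/n}/\gamma_n$, both obstructions of Theorem 1(c) occur with a time-invariant plant and the periodic schedule of period $T$.*

**(iv)** *For every class with $n=2$,*

$$h_o=h_c=\int_{-\infty}^{\infty}\frac{ds}{s^2+L_{11}|s|+N_2(1,s)}.$$

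**(v)** *If $L_{ij}=0$ for $j<i$, so that $f_i=f_i(t,x_i)$, then $h_o=h_c=\infty$.*

The following table illustrates the gain. Its middle column is justified in Section 7.

| Plants | Conditions (2), (3) force | Sufficient here |
|---|---|---|
| $n=2$, $L=1$ | $T_1<0.066$ | $T_1,T_2<h\approx2.2$ |
| The example in [1, §4] | $T_1<0.06$ | any $T_1,T_2$ |
| All plants with $L=1$, $n\ge2$ | $T_2<\sqrt n/(2^n-1)$ | $T_1,T_2<\pi/(1+n^{1/4})^2$ |

**Scope.** The thresholds are worst-case values over a class, and a particular plant may tolerate longer periods. The general converse uses time-varying plants. Within time-invariant plants, sharpness is proved to the extent stated in (ii) and (iii). The controller differs from that of [1]. It uses a finite search that can be very large, and I make no claim that $C$ is small or that $\delta$ is large.

## 3. Compactness and the converse

Pairs of either type satisfy $|\dot w|\le\Lambda|w|$ and $|\dot g|\le\Lambda|w|$. Each type is invariant under time translation and scalar multiplication.

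Each type is also invariant under time reversal. Indeed, let $R=\operatorname{diag}(1,-1,1,\dots)$. Then $RSR=-S$, and $-RFR\in\mathcal F$ whenever $F\in\mathcal F$. Hence $(Rw(-t),\pm g(-t))$ is a pair of the same type for a suitable sign.

**Lemma 3.** *Let $(w^k,g^k)$ be pairs of one type with $|w^k(0)|=1$, and let $T^k\to T\in(0,\infty)$. Suppose that $\{t\in[-k,k]:|g^k(t)|\le1/k\}$ is $T^k$-dense in $[-k,k]$. Then a subsequence converges locally uniformly to a pair $(w,g)$ of that type, with $|w(0)|=1$ and $g^{-1}(0)$ $T$-dense in $\mathbb R$.*

*Proof.* We have $|w^k(t)|\le e^{\Lambda|t|}$. For large $k$, $|g^k|\le1$ at some point of $[0,T^k]$. Thus both sequences are locally bounded and locally equi-Lipschitz.

Pass to a subsequence along which they converge locally uniformly and the coefficients $F^k$ converge weak-$*$ in $L^\infty$. The limit takes values in $\mathcal F$ almost everywhere, because $\mathcal F$ is closed and convex. The integral equations pass to the limit.

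Fix $a\in\mathbb R$. For large $k$, the interval $[a,a+T^k]$ contains a point where $|g^k|\le1/k$. Any limit point of these points is a zero of $g$ in $[a,a+T]$. ∎

**Thinning.** Let $Z$ be a closed $T$-dense set. Starting from $\zeta_0\in Z$, put $\zeta_{j+1}=\max(Z\cap[\zeta_j,\zeta_j+T])$, stopping if $\max Z$ is reached. This sequence is strictly increasing, its gaps are at most $T$, and $\zeta_{j+2}-\zeta_j>T$.

If $Z$ is $T$-dense in $\mathbb R$, the sequence is unbounded. If $Z$ is finite and $T$-dense in a compact interval of length $H\ge T$, we start at $\min Z$. The result is then still $T$-dense in that interval and has at most $2H/T+2$ points.

**Proof of Theorem 1(c).** Fix a type of pair, and let $T$ be at least its threshold. For each $k$, take a pair with $w\ne0$ and with $g^{-1}(0)$ $(T+1/k)$-dense.

Choose a minimizer of $|w|$ on $[-k,k]$. It is at distance at least $k$ from one endpoint. After translating, reversing time if necessary, and normalizing, we have $1=|w(0)|\le|w(t)|$ on $[0,k]$. Lemma 3 now gives a pair with $T$-dense zeros and $|w|\ge1$ on $[0,\infty)$. Using maximizers instead gives a pair with $T$-dense zeros, $w\ne0$, and $|w|\le1$ on $[0,\infty)$.

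Suppose that $T_1\ge h_o$. Take an observation pair of the first kind and translate it so that $g(-r)=0$. Thinning gives a $T_1$-schedule with $w_1(t_i-r)=0$ for all $i$. Take $f(t,x)=F(t)x$. If $x$ is a closed-loop solution, then so is $x+w$, with the same samples and the same input. Since $w\not\to0$, they cannot both converge to zero.

Suppose that $T_2\ge h_c$. Take a control pair of the second kind and translate it so that $g(\tau)=0$. Thinning gives a $T_2$-schedule with $g(s_j+\tau)=0$ for all $j$. For $f(t,x)=F(t)x$ we have

$$\frac{d}{dt}\,w^\top x=\dot g(t)\,u(t-\tau).$$

Take $u_0=0$ and $x(0)=w(0)$. Every held input then gives $w^\top x=|w(0)|^2>0$ at all times $s_j+\tau$. Since $w$ is bounded on $[0,\infty)$, $x$ does not converge to zero. ∎

## 4. Reconstruction and steering on a finite window

For $Z=\{\zeta_0<\dots<\zeta_J\}$ and $v\in\mathbb R^J$, let $U_v$ equal $v_j$ on $[\zeta_{j-1},\zeta_j)$ and zero elsewhere.

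**Proposition 4.** *In each case below there are $H\ge4T$ and $K$ such that the assertion holds for all $f\in\mathcal P$, all $a\in\mathbb R$, and all finite sets $Z$ that are $T$-dense in $[a,a+H]$.*

**(i)** *If $T<h_o$, any two solutions $x,z$ of $\dot x=Sx+f(t,x)$ satisfy $|x(a)-z(a)|\le K\max_Z|x_1-z_1|$.*

**(ii)** *If $T<h_c$, then for every $z\in\mathbb R^n$ there is $v$ with $|v|_\infty\le K|z|$ such that the solution of $\dot x=Sx+f(t,x)+bU_v$ with $x(a)=z$ satisfies $x(a+H)=0$.*

*Proof.* There is an integer $m\ge2T$ such that $|w(0)|\le m\max_Z|g|$ for all pairs of the relevant type and all finite $Z$ that are $T$-dense in $[-m,m]$. Otherwise, normalized counterexamples and Lemma 3 would contradict the definition of the threshold.

Put $H=2m$ and $K_0=me^{\Lambda m}$. Translation and Gronwall's inequality give

$$\max_{[a,a+H]}|w|\le K_0\max_Z|g| \tag{6}$$

whenever $Z$ is finite and $T$-dense in $[a,a+H]$.

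We may assume that $f$ is smooth in $x$, with bounded first and second derivatives. To see this, take a mollifier $\rho_\epsilon$ and put

$$f^\epsilon(t,x)=\int\rho_\epsilon(y)\,[f(t,x-y)-f(t,-y)]\,dy.$$

Then $f^\epsilon\in\mathcal P$ and $f^\epsilon\to f$ uniformly. Both assertions pass to the limit, in case (ii) along a convergent subsequence of the bounded vectors $v$. For smooth $f\in\mathcal P$ we have $D_xf\in\mathcal F$.

(i) The difference $w=x-z$ solves $\dot w=(S+F)w$ with $F(t)=\int_0^1D_xf(t,z+sw)\,ds\in\mathcal F$. Apply (6).

(ii) Let $E(v)=x(a+H)$. This map is $C^1$. The continuous coercive function

$$V(v)=|E(v)|+\frac{|v|_\infty}{2K_0}$$

has a minimizer $v$. Suppose that $E(v)\ne0$.

Put $F(t)=D_xf(t,x(t))$ along the corresponding solution. Take the control pair with $w(a+H)=E(v)/|E(v)|$ and $g(\zeta_0)=0$. By the variational equation, for every $\tilde v\in\mathbb R^J$,

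$$w(a+H)^\top DE(v)\tilde v=\sum_j\tilde v_j\big(g(\zeta_j)-g(\zeta_{j-1})\big).$$

Choose $\tilde v_j=-\operatorname{sgn}(g(\zeta_j)-g(\zeta_{j-1}))$. The sum is then at most $-\max_Z|g|$, which is at most $-1/K_0$ by (6). Thus the one-sided derivative of $V$ in direction $\tilde v$ is at most $-1/(2K_0)$, contradicting minimality.

Hence $E(v)=0$. Finally, $V(v)\le V(0)$ gives $|v|_\infty\le2K_0e^{\Lambda H}|z|$. ∎

## 5. The controller: proof of Theorem 1(a) and (b)

The design combines finite-window state fitting [12], act-and-wait operation [13], and Picard approximation of the predictor [14].

### Cycles

Let $H_1$ and $H_2$ be the window lengths from Proposition 4(i) for $T_1$ and Proposition 4(ii) for $T_2$. Put

$$\Delta=H_1+H_2+r+\tau+4,\qquad a_k=\tau+1+k\Delta.$$

Set $u=0$ on $[0,a_0)$. In the cycle $[a,a+\Delta)$, where $a=a_k$, use the windows

$$W_1=[a+1,\ a+1+H_1],\qquad W_2=[a+H_1+r+\tau+3,\ a+\Delta-1].$$

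Let $Z_1$ be the thinning of $\{t_i-r\}\cap W_1$, with $T=T_1$. Let $Z_2=\{\zeta_0<\dots<\zeta_J\}$ be the thinning of $\{s_j+\tau\}\cap W_2$, with $T=T_2$. Each $Z_i$ is $T_i$-dense in $W_i$, and its size is bounded independently of the schedules.

For $t=t_i-r\in Z_1$, write $y(t)=y_i$. All these samples have arrived by the time $t_*=a+H_1+r+1$.

Let $X(t;z,v)$ solve $\dot X=SX+f(t,X)+bU_v$ on $[a,a+\Delta]$ with $X(a)=z$, where $U_v$ is defined by $Z_2$. Note that $X(t;0,0)=0$. By Proposition 4 and Gronwall's inequality, there is $K\ge1$, independent of $f$, $k$ and the schedules, with these properties:

- **(L)** $|X(t;z,v)-X(t;z',v')|\le K(|z-z'|+|v-v'|_\infty)$.
- **(O)** $|z-z'|\le K\max_{t\in Z_1}|X_1(t;z,0)-X_1(t;z',0)|$.
- **(C)** For every $z$ there is $v$ with $|v|_\infty\le K|z|$ and $X(a+\Delta;z,v)=0$.

### The feedback

Fix $\eta\in(0,1]$. Let $\widetilde X$ be the $m$th Picard iterate for $X$, started from the zero function, where $K(\Lambda\Delta)^m/m!\le\eta$. The usual Picard estimate and (L) give

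$$|\widetilde X(t;z,v)-X(t;z,v)|\le\eta(|z|+|v|_\infty). \tag{7}$$

Fix a finite $\eta$-net $\mathcal G$ contained in the ball $\{|z|\le K\}$. For each possible $J$, fix a finite $\eta$-net $\mathcal V_J$ contained in $[-K,K]^J$, for the maximum norm.

At time $t_*$, put $Y=\max_{Z_1}|y|$ and choose

$$\hat z\in\operatorname*{argmin}_{z\in Y\mathcal G}\ \max_{t\in Z_1}|\widetilde X_1(t;z,0)-y(t)|,\qquad \hat v\in\operatorname*{argmin}_{v\in|\hat z|\mathcal V_J}|\widetilde X(a+\Delta;\hat z,v)|.$$

Ties are broken lexicographically. Apply

$$u(t)=U_{\hat v}(t+\tau),\qquad a\le t<a+\Delta.$$

This input vanishes until after $t_*$ and switches only at holding instants. The feedback is therefore causal and admissible, and the closed-loop solution is defined cycle by cycle for all $t\ge0$.

### Analysis of one cycle

Let $\delta\le1$. Below, $C$ denotes constants independent of $\eta,\delta,f,k$, the schedules and the data. Write $x_a=x(a)$ and $D(t)=\sup_{a\le s\le t}(|d(s)|+|\xi(s)|)$.

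*Step 1: the input reaching the plant.* The margins around $W_2$ ensure that neither the initial history nor the input of another cycle acts during this cycle. The plant therefore receives $U_{\hat v}(t+\tau-\tau(t))$. This vanishes for $t<a+H_1+r+\tau+2$, and it differs from $U_{\hat v}(t)$ only within distance $\delta$ of $Z_2$. Hence

$$\int_a^{a+\Delta}|u(t-\tau(t))-U_{\hat v}(t)|\,dt\le4\delta(J+1)|\hat v|_\infty. \tag{8}$$

*Step 2: the samples.* Put $\nu=\max_{t\in Z_1}|y(t)-X_1(t;x_a,0)|$. Each sample used is taken at a time in $[a,a+H_1+2]$, no later than $t_*$, and within $\delta$ of its nominal time. No input has acted in the cycle up to that time. Gronwall's inequality and the bound $|\dot X(t;x_a,0)|\le\Lambda K|x_a|$ give

$$\nu\le C\big(\delta|x_a|+D(t_*)\big).$$

By (L), $Y\le K|x_a|+\nu$. Since $|\hat z|\le KY$ and $|\hat v|_\infty\le K|\hat z|$, we obtain

$$Y+|\hat z|+|\hat v|_\infty\le C\big(|x_a|+D(t_*)\big). \tag{9}$$

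*Step 3: the estimate.* By (O) with $z'=0$, we have $|x_a|\le K(Y+\nu)$. So some $z^*\in Y\mathcal G$ satisfies $|z^*-x_a|\le K\nu+\eta Y$.

By (7), on $Y\mathcal G$ the objective that defines $\hat z$ differs from $\max_{Z_1}|X_1(t;z,0)-X_1(t;x_a,0)|$ by at most $\nu+\eta KY$. Comparing $\hat z$ with $z^*$ and using (O) and (L), we get

$$|\hat z-x_a|\le K\big(K|z^*-x_a|+2\nu+2\eta KY\big)\le C\big((\eta+\delta)|x_a|+D(t_*)\big). \tag{10}$$

*Step 4: steering.* The vector supplied by (C) for $\hat z$ is within $\eta|\hat z|$ of a point of $|\hat z|\mathcal V_J$. Comparing $\hat v$ with that point and using (L) and (7), we get

$$|X(a+\Delta;\hat z,\hat v)|\le\big(K+2(1+K)\big)\eta|\hat z|. \tag{11}$$

*Step 5: contraction.* Gronwall's inequality and (8) give

$$|x(a+\Delta)-X(a+\Delta;\hat z,\hat v)|\le C\big(|x_a-\hat z|+\delta|\hat v|_\infty+D(a+\Delta)\big).$$

Together with (9)–(11), this yields a constant $C_0$, independent of $\eta$ and $\delta$, such that

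$$|x(a+\Delta)|\le C_0(\eta+\delta)|x_a|+C_0D(a+\Delta). \tag{12}$$

No input is issued or received in the cycle before $t_*$. So (9) also gives

$$|x(t)|+|u(t)|\le C\big(|x_a|+D(t)\big),\qquad a\le t<a+\Delta. \tag{13}$$

### Conclusion

Choose $\eta,\delta\in(0,1]$ with $C_0(\eta+\delta)e^{\sigma\Delta}\le\frac12$. Put $\mathcal D(t)=\sup_{0\le s\le t}e^{\sigma s}(|d(s)|+|\xi(s)|)$. By (12),

$$e^{\sigma a_{k+1}}|x(a_{k+1})|\le\tfrac12e^{\sigma a_k}|x(a_k)|+C_0e^{\sigma\Delta}\mathcal D(a_{k+1}).$$

It follows that $e^{\sigma a_k}|x(a_k)|\le e^{\sigma a_0}|x(a_0)|+2C_0e^{\sigma\Delta}\mathcal D(a_k)$. Combining this with (13), and with Gronwall's inequality on $[0,a_0]$, proves (5).

For (b), take $\widetilde X=X$ and replace the nets by the whole ball and cube. Minimizers exist by compactness, and the analysis holds with $\eta=\delta=0$. If $t\ge2\Delta$, then $t\in[a_k,a_{k+1})$ for some $k\ge1$, and $a_{k-1}\ge t-2\Delta$. Apply (12) to cycle $k-1$ and (13) to cycle $k$. ∎

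## 6. Proof of Theorem 2

In the theory of irregular sampling, Nyquist-type bounds follow by combining the inequalities of Wirtinger and Bernstein [15]. Our signals are not band-limited and may grow exponentially. The next lemma shows that they nevertheless satisfy a Bernstein inequality with a Gaussian weight.

**Lemma 5.** *Let $w\ne0$ solve $\dot w=(S+F(t))w$ on $\mathbb R$, where $F$ is measurable and lower triangular with $|F_{ij}|\le L_{ij}$. Let $\epsilon,\theta>0$ and $\psi(t)=w_1(t)e^{-\epsilon t^2/2}$. Then $\psi\ne0$ and*

$$\int_{\mathbb R}\dot\psi^2\le\big(\Omega(\mathbf L,\theta)^2+2n\epsilon\big)\int_{\mathbb R}\psi^2.$$

*Proof.* Use the inner product $\langle p,q\rangle=\int pq\,e^{-\epsilon t^2}dt$ and its norm. All functions below, and their derivatives where used, grow at most exponentially. Integration by parts gives

$$\langle\dot p,q\rangle=\langle p,2\epsilon tq-\dot q\rangle,\qquad 2\langle\dot q,tq\rangle=2\epsilon\|tq\|^2-\|q\|^2.$$

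Expanding squares, we obtain

$$\|2\epsilon tq-\dot q\|^2=\|\dot q\|^2+2\epsilon\|q\|^2,\qquad \|\dot q-\epsilon tq\|^2\le\|\dot q\|^2+\epsilon\|q\|^2. \tag{14}$$

Put $w_{n+1}=0$, $\alpha_i=\|w_i\|$, $\beta_i=\|\dot w_i\|$, and $\varphi_i=(Fw)_i=\dot w_i-w_{i+1}$. Expand $\|\varphi_i\|^2$ and integrate the cross term by parts. By (14) and the Cauchy–Schwarz inequality,

$$\beta_i^2+\alpha_{i+1}^2\le\|\varphi_i\|^2+2\alpha_i\big(\beta_{i+1}^2+2\epsilon\alpha_{i+1}^2\big)^{1/2}. \tag{15}$$

If $w_1\equiv0$, the equations give successively $w_2\equiv0,\dots,w_n\equiv0$. Hence $\alpha_1>0$.

Let $m\le n$ be the first index with $\alpha_{m+1}\le\theta\alpha_m$. For $j\le i\le m$ we have $0<\alpha_j\le\theta^{j-i}\alpha_i$. Consequently $\|\varphi_i\|\le\ell_i\alpha_i$ for $i\le m$.

Put $\omega_i=\beta_i/\alpha_i$ for $i\le m$. For $i<m$, the last term of (15) is at most $\alpha_{i+1}^2+\alpha_i^2(\omega_{i+1}^2+2\epsilon)$. Therefore

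$$\omega_i^2\le\ell_i^2+\omega_{i+1}^2+2\epsilon\qquad(i<m).$$

From $\dot w_m=w_{m+1}+\varphi_m$ we get $\omega_m\le\theta+\ell_m$ if $m<n$, and $\omega_m\le\ell_n$ if $m=n$. In both cases,

$$\omega_1^2\le\sum_{i<m}\ell_i^2+\omega_m^2+2(m-1)\epsilon\le\Omega(\mathbf L,\theta)^2+2(n-1)\epsilon.$$

Finally, $\int\dot\psi^2=\|\dot w_1-\epsilon tw_1\|^2\le(\omega_1^2+\epsilon)\alpha_1^2$ by (14). ∎

**Proof of (i).** Suppose that an observation pair with $w\ne0$ has $T$-dense zeros. Each component of $\{\psi\ne0\}$ is then an interval of length at most $T$. Wirtinger's inequality on these components gives $\int\psi^2\le(T/\pi)^2\int\dot\psi^2$. Applying Lemma 5 and letting $\epsilon\to0$ gives $T\ge\pi/\Omega(\mathbf L,\theta)$.

For a control pair, put $q_0=g$, $q_i=(-1)^{i-1}w_{n+1-i}$ for $1\le i\le n$, and $q_{n+1}=0$. Then

$$\dot q_0=q_1,\qquad \dot q_i=q_{i+1}-\sum_{j=1}^i(-1)^{i-j}F_{n+1-j,\,n+1-i}\,q_j. \tag{16}$$

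This is a system of the form in Lemma 5, in dimension $n+1$. Its array of bounds is $\mathbf L^*$ with a zero first row and column added, which does not change $\Omega$. The same argument applies.

**Lower bounds in (ii) and (iii).** In both cases $\mathbf L^*=\mathbf L$. In (iii), the only nonzero entry is $L_{n1}=L$, and $\theta=L^{1/n}$ gives $\Omega=L^{1/n}$.

In (ii), for $\theta>1$ we have $\ell_i\le L\theta/(\theta-1)$, so $\Omega\le\theta+\sqrt nL\theta/(\theta-1)$. At $\theta=1+n^{1/4}L^{1/2}$, the right side equals $\theta^2$. This is the first bound.

The second bound is trivial for $L\ge1$. For $L<1$, take $\theta=L^{1/n}$. Then $\ell_i\le\theta^{n+1-i}/(1-\theta)$, and so

$$\Omega\le\max\Big\{\theta+\frac{\theta^2}{(1-\theta)^2},\ \frac{\theta}{(1-\theta)^2}\Big\}=\frac{\theta}{(1-\theta)^2}.$$

Hence $\pi/\Omega\ge\pi/\theta-2\pi$.

**Upper bounds and obstructions in (ii) and (iii).** Let $T\ge\pi L^{-1/n}/\gamma_n$. Choose $\lambda\in\mathbb C$ with $\operatorname{Im}\lambda=\pi/T$, and with argument $\pi/2$ for even $n$ or $\pi/2-\pi/(2n)$ for odd $n$. Then $\operatorname{Re}\lambda\ge0$ and $\lambda^n\in[-L,L]$. The plant $x_1^{(n)}=\lambda^nx_1+u$ therefore belongs to both classes.

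This plant has an observation pair with $g=\operatorname{Im}e^{\lambda(t+r)}$, for which $w\not\to0$. It also has a control pair with $g=\operatorname{Im}e^{-\lambda(t-\tau)}$, for which $w$ is nonzero and bounded on $[0,\infty)$. These functions $g$ vanish on $T\mathbb Z-r$ and $T\mathbb Z+\tau$, respectively. Hence $h\le T$, and the arguments of Section 3 apply with the periodic schedule.

**Proof of (v).** If $F$ is diagonal, then $\frac{d}{dt}\big(e^{-\int F_{ii}}w_i\big)=e^{-\int F_{ii}}w_{i+1}$. Suppose that $w_1$ has infinitely many zeros. By Rolle's theorem, so does every $w_i$. It follows successively that $w_n\equiv0,\dots,w_1\equiv0$. The same argument applies to (16).

**Proof of (iv).** We use the classical Riccati comparison from disconjugacy theory [16]. Put $G(s)=s^2+L_{11}|s|+N_2(1,s)$ and $I=\int_{\mathbb R}ds/G(s)$. If $L_{21}=0$, then $I=\infty$ and (v) applies. Otherwise $G(s)\ge s^2+L_{21}$, because $N_2(1,\cdot)$ is even and convex. Thus $I<\infty$.

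*Lower bounds.* Let $w\ne0$ solve $\dot w=(S+F)w$. At a zero $t_0$ of $w_1$ we have $w_2(t_0)\ne0$, and near $t_0$ the function $w_1$ has the sign of $(t-t_0)w_2(t_0)$. Between consecutive zeros, $s=w_2/w_1$ therefore goes from $+\infty$ to $-\infty$. It satisfies

$$\dot s=F_{21}+F_{22}s-F_{11}s-s^2\ge-G(s). \tag{17}$$

So consecutive zeros are at least $I$ apart, and $h_o\ge I$.

The solutions of the adjoint equation are exactly the functions $p=e^{-\int\operatorname{tr}F}(w_2,-w_1)$. For $p\ne0$, the zeros of $p_2$ are thus at least $I$ apart. If a primitive of $p_2$ has $T$-dense zeros, then for every $k$ Rolle's theorem gives $k$ zeros of $p_2$ in an interval of length $kT$. Hence $(k-1)I\le kT$ for all $k$, and $h_c\ge I$.

*Upper bounds.* Let $s$ solve $\dot s=-G(s)$ on $(0,I)$, going from $+\infty$ to $-\infty$. Choose $F(t)\in\mathcal F$ with

$$F_{11}=L_{11}\operatorname{sgn}s,\qquad F_{21}+F_{22}s=-N_2(1,s).$$

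For the second row, take minus a supporting functional of $N_2$ at $(1,s)$. The right derivative of $N_2(1,\cdot)$ provides a measurable choice. Extend $F$ with period $I$.

Equality holds in (17), so there is a solution with $w_1>0$ and $w_2=sw_1$ on $(0,I)$. It satisfies $w_1(0)=w_1(I)=0$ and $w_2(0)>0>w_2(I)$. By periodicity, $w(t+I)$ is a fixed negative multiple of $w(t)$. Thus $w_1$ vanishes on $I\mathbb Z$, and $h_o\le I$.

The associated adjoint solution likewise satisfies $p(t+I)=-\rho\,p(t)$ for some $\rho>0$. The continuous function $A(t)=\int_t^{t+I}p_2$ obeys $A(t+I)=-\rho A(t)$. It therefore has a zero $t_0$, and it vanishes on $t_0+I\mathbb Z$. The primitive $\int_{t_0}^tp_2$ vanishes on the same set, so $h_c\le I$. ∎

### Explicit design constants

Under the explicit condition in (i), the compactness argument for (6) can be replaced by a direct estimate. Suppose that $T\Omega<\pi$, and choose $\epsilon\in(0,1]$ with

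$$\chi:=(T/\pi)(\Omega^2+2n\epsilon)^{1/2}<1.$$

In the notation of Lemma 5, put $M_i=\max_{j\le i}\alpha_j$ and $B=5n\Lambda^2$. We have $\|\varphi_i\|\le\sqrt n\Lambda M_i$ and $\beta_{i+1}\le\sqrt n\Lambda M_n$. So (15) gives $M_{i+1}^2\le BM_iM_n$, and iteration gives $M_n\le B^{2^{n-1}-1}\alpha_1$. Since $|w(t)|\ge e^{-\Lambda}|w(0)|$ on $[0,1]$, it follows that

$$|w(0)|\le\Gamma\alpha_1,\qquad\Gamma=e^{\Lambda+1}B^{2^{n-1}}.$$

Let $Z$ be finite and $T$-dense in $[-m,m]$, where $m\ge2T$. On $[\min Z,\max Z]$, subtract from $\psi$ its piecewise linear interpolant at $Z$. This does not increase the $L^2$ norm of the derivative. Wirtinger's inequality and Lemma 5 then give

$$\alpha_1\le\chi\alpha_1+\sqrt{2m}\,\max_Z|w_1|+\rho_m|w(0)|,\qquad \rho_m^2=\int_{|t|>m-T}e^{2\Lambda|t|-\epsilon t^2}dt.$$

Choose $m$ so that $\rho_m\le(1-\chi)/(2\Gamma)$. Then (6) holds with

$$H=2m,\qquad K_0=\frac{2\Gamma\sqrt{2m}\,e^{\Lambda m}}{1-\chi}.$$

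For control pairs, apply this to (16), with $n+1$ in place of $n$.

## 7. Comparison with the original conditions

**Sampling.** For $n=1$ we have $h_o=\infty$, so let $n\ge2$. The first two diagonal entries of the matrix inequality for $Q$ give $(Q\kappa)_1\le-q$ and $Q_{21}\le-q$. Hence $|Q\kappa|\ge q$ and $|Q|\ge q$. Every design satisfying (2) therefore has

$$T_1<\frac1{4L+4\max\{1,2\sqrt nL\}}\le\frac1{(1+n^{1/4}L^{1/2})^2}\le\frac{h_o}{\pi}.$$

This gives the first two entries in the middle column of the table. The example in [1, §4] has $L=4\sqrt2/(3\sqrt3)$ and $f_2=0$, so Theorem 2(v) applies to it.

**Holding.** Condition (3) implies $|k|T_2<1$. Take $f_i=L\sin x_i$. Linearizing (4) at the origin shows that all eigenvalues of $S+bk^\top$ have real part less than $-L$. Evaluating the characteristic polynomial at $1$ gives $|1-\sum_jk_j|\ge(1+L)^n$. Any holding period that (3) certifies for the whole class must therefore satisfy

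$$T_2<\frac{\sqrt n}{(1+L)^n-1}.$$

For fixed $L$, Theorem 2(ii) replaces this exponentially small range by one of order at least $n^{-1/2}$.

**Plant-specific holding periods.** For a particular plant, such as one that is already stable, (3) may allow $T_2\ge h_c$. Our construction covers this case too, at some positive rate.

Assume the hypotheses of [1], so that $T_1<h_o$. Apply [1, Theorem 2.2] with input delay $0$, measurement delay $1$ and no disturbances. For each initial state $z$, it provides a $T_2$-periodically held input with $|x(t)|+|u(t)|\le Me^{-\sigma_0t}|z|$, where $M,\sigma_0>0$ are fixed.

Use such an input on $[\zeta_0,\zeta_J)$. This interval has length at least $H_2-2T_2$, while the rest of the cycle has length bounded independently of $H_2$. For large $H_2$, property (C) therefore holds with $|X(a+\Delta;z,v)|\le|z|/4$ in place of $X(a+\Delta;z,v)=0$.

The coefficient of $|x_a|$ in (12) becomes $\frac14+C_0(\eta+\delta)$, and (5) follows for small $\sigma,\eta,\delta$. Thus every case of the original theorem also gains robustness to time-varying delay errors, a question left open in [1, §5].
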